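\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\dB}{d\overleftarrow{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Mean-field BDSDEs with a frozen law and classical solutions of nonlocal backward SPDEs: a short proof}
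\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Buckdahn, Li and Xing that the value function of a mean-field backward doubly stochastic differential equation (BDSDE) is the unique classical solution of a nonlocal semi-linear backward stochastic PDE. We first freeze the law in the coefficients. The representation of $Z$ by the gradient of the frozen value function, obtained without Malliavin calculus, shows that the solution depends on the frozen law in a Volterra fashion. The fixed point map is therefore a contraction, and so is its linearisation. All derivatives then come from one estimate for linear BDSDEs without mean-field term. The proof is written for all dimensions and for the full coefficients. It also removes the smallness assumptions of the original theorem, apart from the usual parabolicity condition.
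\end{abstract}

\section{Introduction}

Backward doubly stochastic differential equations (BDSDEs) go back to Pardoux and Peng \cite{PP1994}. Such an equation contains a forward It\^o integral with respect to a Brownian motion $W$ and a backward It\^o integral with respect to an independent Brownian motion $B$. Coupled with a diffusion, it represents the solution of a semi-linear backward stochastic partial differential equation (SPDE) driven by $B$.

When the coefficients depend on the law of the solution, the associated equation has a measure among its variables. Buckdahn, Li, Peng and Rainer \cite{BLPR2017} constructed classical solutions in the linear deterministic case. They split the dynamics into one equation started from a random variable and one started from a point. Forward-backward systems were treated by Chassagneux, Crisan and Delarue \cite{CCD2022} and, with jumps, by Li \cite{L2018}. For mean-field BDSDEs we refer to Wang, Zhu and Shi \cite{WZS2011} and to Li and Xing \cite{LX2022}.

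Buckdahn, Li and Xing \cite{BLX2021} considered the following system for $\Pi=(X,Y,Z)$ on $[t,T]$:
\begin{equation}\label{system}
\begin{split}
X_s={}&x+\int_t^s b(X_r,P_{X_r^{t,\xi}})dr+\int_t^s\sigma(X_r,P_{X_r^{t,\xi}})dW_r,\\
Y_s={}&\Phi(X_T,P_{X_T^{t,\xi}})+\int_s^T f(\Pi_r,P_{\Pi_r^{t,\xi}})dr\\
&+\int_s^T\big(g(\Pi_r,P_{\Pi_r^{t,\xi}})+h(P_{\Pi_r^{t,\xi}})\big)\cdot\dB_r-\int_s^TZ_r\cdot dW_r .
\end{split}
\end{equation}
Here $\Pi^{t,\xi}$ solves the same system with the random variable $\xi$ in place of $x$. Their main result \cite[Theorem 9.1]{BLX2021} says that $V(t,x,P_\xi):=Y_t$ is the unique classical solution of the backward SPDE
\begin{equation}\label{SPDE}
U(t,x,\mu)=\Phi(x,\mu)+\int_t^T(\cL U+F_U)(s,x,\mu)ds+\int_t^TG_U(s,x,\mu)\cdot\dB_s .
\end{equation}
In this equation
\begin{align*}
\cL U={}&b(x,\mu)\cdot\partial_xU+\tfrac12\tr\big(\sigma\sigma^*(x,\mu)\partial^2_{xx}U\big)\\
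&+\int\Big(b(y,\mu)\cdot\partial_\mu U(s,x,\mu,y)+\tfrac12\tr\big(\sigma\sigma^*(y,\mu)\partial_y\partial_\mu U(s,x,\mu,y)\big)\Big)\mu(dy),\\
(F_U,G_U)={}&(f,g+h)\big(x,\psi_U(s,x,\mu),\nu_U(s,\mu)\big),\qquad \psi_U:=(U,\sigma^*\partial_xU),
\end{align*}
and $\nu_U(s,\mu)$ is the law of $(\xi,\psi_U(s,\xi,\mu))$, where $\xi$ has law $\mu$ and is independent of $B$. Derivatives of random fields are taken in $L^2$.

The proof in \cite{BLX2021} is the only one we know. It constructs the derivatives one after another, each with its own linear equation and convergence argument. It uses Malliavin calculus to bound $Z$ and $\partial_xZ$ at fixed times, and a smallness condition on $g$ to obtain $L^p$-estimates. Most steps are written for one dimension and reduced coefficients.

We prove the theorem (Theorem \ref{main}) by a shorter route, which rests on three observations.
\begin{enumerate}
\item With the law frozen, the difference quotients in $x$ solve linear equations whose coefficients are Lipschitz in all parameters, \emph{including the step}. So they converge, and the limit is Lipschitz.
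\item For the frozen system, $(Y_s,Z_s)=(u,\sigma^*\partial_xu)(s,X_s)$, and $u(s,\cdot)$ sees the frozen law of $(Y,Z)$ only through times after $s$. This bounds $Z$ and $\partial_xZ$ at fixed times. It also makes the fixed point map a contraction, however strongly $g$ and $h$ depend on the law of $Z$.
\item The linearisation of a contraction is a contraction. The measure derivative is therefore the image of an explicit source term under a bounded linear operator that does not depend on $y$. Its regularity in $y$ is that of the source.
\end{enumerate}
No estimate for mean-field BDSDEs and no It\^o formula for their laws is needed, and no result of \cite{BLX2021} is used.

Several ingredients are borrowed. The splitting is from \cite{BLPR2017}. Freezing the law and exploiting the regularity of the decoupling field is a familiar method for mean-field systems, see \cite{CD2013,CCD2022}. Our linear estimate follows the moment estimate of \cite{PP1994}. Recovering $Z$ from the correlation of $Y$ with an increment of $W$ is the device of numerical schemes for BSDEs \cite{BT2004,Z2004}. Evaluating a measure derivative by moving an atom appears in Wu and Zhang \cite{WZ2017}. The idea of testing the SPDE against bounded functionals of $B$ is taken from \cite{BLX2021}. We choose complex exponentials, as is customary in filtering \cite{B1992}.

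The paper is organized as follows. Section 2 contains the assumptions and the linear estimate. Section 3 treats the frozen system and Section 4 the mean-field system. Section 5 deals with the derivatives in the measure, and Section 6 with the SPDE. The linear estimate is proved in the Appendix.

\section{Preliminaries}

Let $(\Omega,\cF,P)$ carry independent Brownian motions $W$ in $\R^d$ and $B$ in $\R^l$. Let $\cF^0$ be a $\sigma$-field which is independent of $(W,B)$, contains the null sets, and supports a random vector of any prescribed law with finite second moment. We write $\cF^W_{t,s}$ and $\cF^B_{t,s}$ for the completed $\sigma$-fields generated by the increments on $[t,s]$, and put
\[
\cG_s=\cF^0\vee\cF^W_{0,s},\qquad \cF_s=\cG_s\vee\cF^B_{s,T}.
\]
A process is \emph{adapted} if it is measurable and its value at time $s$ is $\cF_s$-measurable. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. A hat denotes an independent copy on a space $\widehat\Omega$ with expectation $\widehat E$. Unless stated otherwise, $p\ge2$ is arbitrary, and constants $C$ depend only on $p$, $T$ and the coefficients.

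The space $\cP(\R^k)$ of laws with finite second moment carries the Wasserstein distance $W_2$. For a function $\varphi$ on it, with values in a Euclidean space or in $L^2(\Omega)$, the Lions derivative is defined by
\[
\varphi(P_{\xi+\zeta})-\varphi(P_\xi)=\widehat E\big[\partial_\mu\varphi(P_\xi,\widehat\xi)\cdot\widehat\zeta\big]+o(\|\zeta\|_2).
\]

\begin{definition}\label{classes}
\emph{(1)} A function $\varphi(x,\mu)$ is of class $C_b^{2,2}$ if $\varphi$, $\partial_x\varphi$, $\partial_{xx}^2\varphi$, $\partial_\mu\varphi$ and $\partial_y\partial_\mu\varphi$ exist and are bounded and Lipschitz in all their arguments.

\emph{(2)} A function $\Gamma(t,x,\mu)$ is of class $C_b^{0,2,2}$ if $\Gamma(\cdot,\cdot,\mu)$ is bounded and continuous for each $\mu$, the same four derivatives are bounded and jointly continuous, and $\partial_\mu\Gamma$, $\partial_y\partial_\mu\Gamma$ are Lipschitz in $(x,\mu,y)$, uniformly in $t$.
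\end{definition}

Put $n=d+1+d$. We write $\pi=(x,y,z)$ for a point of $\R^n$, and $\nu^X$ for the first marginal of $\nu\in\cP(\R^n)$. The following assumption is in force throughout.

\medskip
\noindent\textbf{Assumption (H2.1)} The coefficients $b,\sigma,\Phi$ on $\R^d\times\cP(\R^d)$, $f$ on $\R^n\times\cP(\R^n)$ and $h$ on $\cP(\R^n)$ are of class $C_b^{2,2}$. They take values in $\R^d$, $\R^{d\times d}$, $\R$, $\R$ and $\R^l$, respectively. Moreover,
\[
g(x,y,z,\nu)=g^1(x,y,\nu)+g^2(\nu^X)z,
\]
where $g^1$ and $g^2$ are of class $C_b^{2,2}$ with values in $\R^l$ and $\R^{l\times d}$. There is $\alpha<1$ such that $|g^2(\mu)z|^2\le\alpha|z|^2$ for all $\mu,z$.

\begin{remark}
These are the hypotheses (H7.1), (H8.1) and (H8.2) of \cite{BLX2021}, together with the boundedness assumed there in (H3.1) and (H4.1), which for affine $g$ refers to $g^1$ and $g^2$. We omit the smallness condition (H4.2), and the bound $\alpha_2$ in (H8.2) on the dependence of $g^1$ on the law of $Z$. We can therefore replace $g^1$ by $g^1+h$, and we assume from now on that $h=0$.
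\end{remark}

Besides standard facts on SDEs and Lipschitz BSDEs, we use two published results.

\medskip
\noindent\textbf{(A)} \cite[Theorem 1.1 and Lemma 1.3]{PP1994}. Let $\mathbf f(s,y,z)$ and $\mathbf g(s,y,z)$ be adapted, square integrable at $(y,z)=0$, and uniformly Lipschitz in $(y,z)$. Suppose that $|\mathbf g(s,y,z)-\mathbf g(s,y',z')|^2\le C|y-y'|^2+\alpha'|z-z'|^2$ with $\alpha'<1$. For a terminal value in $L^2(\cF_T)$, the BDSDE $-dY=\mathbf f\,ds+\mathbf g\cdot\dB-Z\cdot dW$ has a unique adapted solution with $E[\sup_s|Y_s|^2+\int|Z_s|^2ds]<\infty$. For $\phi\in C^2(\R)$,
\[
-d\phi(Y)=\phi'(Y)\big(\mathbf f\,ds+\mathbf g\cdot\dB-Z\cdot dW\big)+\tfrac12\phi''(Y)\big(|\mathbf g|^2-|Z|^2\big)ds .
\]

\noindent\textbf{(B)} \cite[Proposition 5.102]{CD2018}. Let $X$ solve the forward equation in \eqref{system}, and put $\mu_s=P_{X^{t,\xi}_s}$. If $\Gamma\in C_b^{0,2,2}$ and $\varphi=\Gamma(t_0,\cdot,\cdot)$ for a fixed $t_0$, then
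\[
d\varphi(X_s,\mu_s)=\cL\varphi(X_s,\mu_s)ds+(\sigma^*\partial_x\varphi)(X_s,\mu_s)\cdot dW_s .
\]

We shall treat the forward and the backward equation together. Fix $t\in[0,T]$. Let $\bS^p$ be the space of adapted triples $\Theta=(X,Y,Z)$ on $[t,T]$, with $X,Y$ continuous and $X$ adapted to $(\cG_s)$, for which
\[
\|\Theta\|_{\bS^p}:=\Big\|\sup_s(|X_s|+|Y_s|)+\Big(\int_t^T|Z_s|^2ds\Big)^{1/2}\Big\|_p<\infty .
\]
A \emph{datum} $a=(a^b,a^\sigma,a^\Phi,a^f,a^g)$ consists of $(\cG_s)$-adapted processes $a^b,a^\sigma$, a $\cG_T$-measurable variable $a^\Phi$, and adapted processes $a^f,a^g$. It belongs to $\bD^p$ if
\[
\|a\|_{\bD^p}:=\Big\||a^\Phi|+\int_t^T|a^f_s|ds+\Big(\int_t^T\big(|a^b_s|^2+|a^\sigma_s|^2+|a^g_s|^2\big)ds\Big)^{1/2}\Big\|_p<\infty .
\]
We identify $x\in\R^d$ with the constant triple $(x,0,0)$. The notation $\Theta=x+J(a)$ means that
\[
X_s=x+\int_t^sa^b_rdr+\int_t^sa^\sigma_rdW_r,\qquad
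Y_s=a^\Phi+\int_s^Ta^f_rdr+\int_s^Ta^g_r\cdot\dB_r-\int_s^TZ_r\cdot dW_r .
\]
A linear map from triples to data is \emph{admissible} if it has the form
\[
A\Theta=\big(A^bX,\ A^\sigma X,\ A^\Phi X_T,\ A^f\Theta,\ A^g(X,Y)+\gamma Z\big).
\]
Here the random matrices have the measurability required of a datum, they are bounded by a fixed constant depending only on (H2.1), and $|\gamma_sz|^2\le\alpha|z|^2$.

\begin{lemma}\label{linear}
If $A$ is admissible and $a\in\bD^p$, then $\Theta=x+J(A\Theta+a)$ has a unique solution in $\bS^2$, and $\|\Theta\|_{\bS^p}\le C(|x|+\|a\|_{\bD^p})$.
\end{lemma}

The proof is in the Appendix. Now let $\lambda$ run through a metric space, with distance written $|\lambda-\lambda'|$. We use $\Delta$ for the increment of a quantity between $\lambda$ and $\lambda'$.

\begin{definition}
A family of triples, or of data, is \emph{regular} in $\lambda$ if it is bounded and Lipschitz in $\bS^p$, or in $\bD^p$, for every $p$. A family of admissible maps is \emph{regular} if $\|(\Delta A)\Theta\|_{\bD^p}\le C|\lambda-\lambda'|\,\|\Theta\|_{\bS^{2p}}$ for every $p$ and $\Theta$. The constants must not depend on $t$.
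\end{definition}

\begin{lemma}\label{regular}
If $A^\lambda$ and $a^\lambda$ are regular and $x$ is fixed, then the solution of $\Theta^\lambda=x+J(A^\lambda\Theta^\lambda+a^\lambda)$ is regular.
\end{lemma}

\begin{proof}
Apply Lemma \ref{linear} to this equation and to $\Delta\Theta=J\big(A^{\lambda'}\Delta\Theta+(\Delta A)\Theta^\lambda+\Delta a\big)$.
\end{proof}

For a family depending on $x\in\R^d$ we put $\nabla_i^\eps\Theta^x=\eps^{-1}(\Theta^{x+\eps e_i}-\Theta^x)$. All derivatives in $x$ and $y$ will come from the following consequence of the completeness of $\bS^p$:
\begin{equation}\label{principle}
\text{if $\nabla^\eps_i\Theta$ is regular in $(\lambda,\eps)$, $\eps\ne0$, then $\partial_i\Theta$ exists in each $\bS^p$ and is regular in $\lambda$.}
\end{equation}

Finally, we shall often substitute random variables for parameters. Each process $\Theta^x$ below that starts at time $t$ from a deterministic point is $\cF^W_{t,s}\vee\cF^B_{s,T}$-measurable at time $s$, as one sees by solving its equation with these smaller $\sigma$-fields. It is thus independent of $\cG_t$. If it is continuous in $x$, we may substitute $\xi\in L^2(\cG_t)$ for $x$. The process $\Theta^\xi$ has law $\int P_{\Theta^x}P_\xi(dx)$ and solves the equation started from $\xi$. This is clear for simple $\xi$ and follows in general by approximation. Likewise, variables independent of $B$ may be substituted into an $\cF^B_{0,T}$-measurable field.

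\section{BDSDEs with a frozen law}

We describe a flow of laws by a process that has these laws. Let $\bX_t$ be the Banach space of $\R^n$-valued processes $\Xi=(\Xi^X,\Xi^Y,\Xi^Z)$ on $[t,T]$, not necessarily adapted, such that $s\mapsto\Xi^X_s$ is continuous in $L^2$ and
\[
\|\Xi\|_{\bX_t}:=\sup_{s\in[t,T]}\|\Xi^X_s\|_2+\Big(\int_t^T\|(\Xi^Y_s,\Xi^Z_s)\|_2^2ds\Big)^{1/2}<\infty .
\]
This norm is dominated by that of $\bS^2$, and also by $\|\Xi\|_*:=\esssup_s\|\Xi_s\|_2$.

We collect the coefficients in $c=(b,\sigma,\Phi,f,g)$, regarded as a function of $(\pi,\nu)$. Let $c(\Theta,\Xi)$ be the datum obtained by evaluating $c$ at $(\Theta_s,P_{\Xi_s})$, with $s=T$ for $\Phi$. The same convention applies to derivatives of $c$. By (H2.1), $\partial_\pi c(\Theta,\Xi)$ is admissible, with $\gamma_s=g^2(P_{\Xi^X_s})$. The frozen system is
\begin{equation}\label{frozen}
\Pi=x+J\big(c(\Pi,\Xi)\big).
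\end{equation}
By (A) it has a unique solution $\Pi^{x,\Xi}=(X,Y,Z)\in\bS^2$. We put $A^{x,\Xi}=\partial_\pi c(\Pi^{x,\Xi},\Xi)$.

\begin{proposition}\label{first}
The families $\Pi^{x,\Xi}-x$ and $A^{x,\Xi}$ are regular in $(x,\Xi)\in\R^d\times\bX_t$, and $\nabla_i^\eps\Pi^{x,\Xi}$ is regular in $(x,\Xi,\eps)$. The derivative $\partial_i\Pi^{x,\Xi}$ is regular and solves $\partial_i\Pi=e_i+J(A^{x,\Xi}\partial_i\Pi)$.
\end{proposition}

\begin{proof}
All terms of $c(\Pi,\Xi)$ except $\gamma Z$ are bounded, so Lemma \ref{linear} gives $\|\Pi-x\|_{\bS^p}\le C$. For $\Pi'=\Pi^{x',\Xi'}$ we have
\[
\Delta\Pi=\Delta x+J\big(\bar A\,\Delta\Pi+c(\Pi,\Xi')-c(\Pi,\Xi)\big),\qquad \bar A=\int_0^1\partial_\pi c(\Pi+r\Delta\Pi,\Xi')dr .
\]
The $f$- and $g$-components of $c(\Pi,\Xi')-c(\Pi,\Xi)$ are at most $C\|\Delta\Xi_s\|_2+C|Z_s|\,\|\Delta\Xi^X_s\|_2$. The others are at most $C\sup_s\|\Delta\Xi^X_s\|_2$. Hence $\|\Delta\Pi\|_{\bS^p}\le C(|\Delta x|+\|\Delta\Xi\|_{\bX_t})$.

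Now let $\lambda=(x,\Xi,\eps)$ with $\eps\in\R$, and put
\[
A^\lambda=\int_0^1\partial_\pi c\big((1-r)\Pi^{x,\Xi}+r\Pi^{x+\eps e_i,\Xi},\Xi\big)dr .
\]
The increments of its matrices at time $s$ are at most $Cw_s$, where
\begin{equation}\label{ws}
w_s=|\Delta\Pi_s^{x,\Xi}|+|\Delta\Pi_s^{x+\eps e_i,\Xi}|+\|\Delta\Xi_s\|_2,\qquad \Big\|\Big(\int_t^Tw_s^2ds\Big)^{1/2}\Big\|_{2p}\le C|\lambda-\lambda'| .
\end{equation}
Moreover, $\|\Delta A^\Phi\|_{2p}+\sup_s|\Delta\gamma_s|\le C|\lambda-\lambda'|$. For a triple $\Theta$, the factor $w_s$ multiplies the $Z$-component of $\Theta$ only in the $f$-component of $(\Delta A)\Theta$. That component is measured in $L^1(ds)$, so the Cauchy--Schwarz inequality applies. Elsewhere $w_s$ multiplies the first two components of $\Theta$, which are controlled uniformly in time. Thus $A^\lambda$ is regular.

By Lemma \ref{regular}, the solution of $D=e_i+J(A^\lambda D)$ is regular in $\lambda$. It equals $\nabla^\eps_i\Pi^{x,\Xi}$ for $\eps\ne0$, and so it equals $\partial_i\Pi^{x,\Xi}$ for $\eps=0$.
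\end{proof}

Let $u(s,x)=u^\Xi(s,x)$ be the initial value of $Y$ for the system \eqref{frozen} started from $x$ at time $s$. It is $\cF^B_{s,T}$-measurable. Proposition \ref{first} on $[s,T]$ gives
\begin{equation}\label{ulip}
\|(u,\partial_xu)(s,x)\|_p\le C,\qquad \|\Delta(u,\partial_xu)(s,x)\|_p\le C\big(|\Delta x|+\|\Delta\Xi\|_{\bX_s}\big).
\end{equation}
By substitution and uniqueness, $Y_s=u(s,X_s)$.

\begin{proposition}[Representation of $Z$]\label{repr}
We have $\|u(s,x)-u(s',x)\|_2\le C|s-s'|^{1/2}$. With $\sigma_s=\sigma(X_s,P_{\Xi^X_s})$, we have $Z_s=\sigma_s^*\partial_xu(s,X_s)$, $ds\,dP$-a.e.
\end{proposition}

\begin{proof}
Let $s'=s+\delta$ with $\delta>0$. We write $f_r,g_r,g^1_r$ for the coefficients evaluated along the solution.

\noindent\textbf{Step 1.} Start the system from $(s,x)$. Then
\[
\big(u(s,x)-u(s',x)\big)+\int_s^{s'}Z_r\cdot dW_r=\big(u(s',X_{s'})-u(s',x)\big)+\int_s^{s'}f_rdr+\int_s^{s'}(g^1_r+\gamma_rZ_r)\cdot\dB_r .
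\]
The two terms on the left are orthogonal. If $N$ is the $L^2$-norm of their sum, then $E\int_s^{s'}|Z_r|^2dr\le N^2$, and the right-hand side gives $N\le C\sqrt\delta+\sqrt\alpha N$. This proves the first claim. By \eqref{ulip}, $\|\nabla_i^\eps u-\partial_iu\|_2\le C|\eps|$ uniformly, so $\partial_xu$ is also $L^2$-continuous in time.

\noindent\textbf{Step 2.} Return to the system started from $(t,x)$. Put $\beta=W_{s'}-W_s$ and $\mathcal K_\delta=\cG_s\vee\cF^B_{s',T}$. We compute $E[Y_{s'}\beta\,|\,\mathcal K_\delta]$ in two ways. First,
\[
Y_{s'}=Y_s-\int_s^{s'}f_rdr-\int_s^{s'}g_r\cdot\dB_r+\int_s^{s'}Z_r\cdot dW_r .
\]
The term $Y_s$ contributes nothing, since $\beta$ is independent of $\cG_s\vee\cF^B_{0,T}$. The backward integral contributes nothing, since it is centred given $\cG_T\vee\cF^B_{s',T}$. As $f$ is bounded, the It\^o isometry gives
\[
E[Y_{s'}\beta\,|\,\mathcal K_\delta]=E\Big[\int_s^{s'}Z_rdr\,\Big|\,\mathcal K_\delta\Big]+O(\delta^{3/2}).
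\]
Secondly, $X$ is independent of $B$, and $X_{s'}-X_s=\sigma_s\beta+o(\sqrt\delta)$ in $L^2$. By \eqref{ulip},
\[
Y_{s'}=u(s',X_{s'})=u(s',X_s)+\partial_xu(s',X_s)\cdot\sigma_s\beta+o(\sqrt\delta)\quad\text{in }L^2 .
\]
Since $u(s',X_s)$, $\partial_xu(s',X_s)$ and $\sigma_s$ are $\mathcal K_\delta$-measurable, we obtain
\[
E\Big[\frac1\delta\int_s^{s'}Z_rdr\,\Big|\,\mathcal K_\delta\Big]=\sigma_s^*\partial_xu(s',X_s)+o(1)\quad\text{in }L^1 .
\]
Let $\delta\downarrow0$ at a Lebesgue point $s$ of $r\mapsto Z_r\in L^2$. Since $\mathcal K_\delta\uparrow\cF_s$, the left-hand side tends to $Z_s$.
\end{proof}

From now on we use this version of $Z$.

\begin{corollary}\label{pointwise}
For all $s\in[t,T]$,
\begin{equation}\label{pt1}
\|(Y_s,Z_s)\|_p\le C,\qquad \|\Delta\Pi_s\|_p\le C\big(|\Delta x|+\|\Delta\Xi\|_{\bX_t}\big),
\end{equation}
and for almost all $s$,
\begin{equation}\label{pt2}
\|\nabla_i^\eps\Pi_s\|_p+\|\partial_i\Pi_s\|_p\le C .
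\end{equation}
If $\Delta x=0$, then
\begin{equation}\label{volterra}
\begin{split}
\|\Delta X_s\|_2^2&\le C\int_t^s\|\Delta\Xi^X_r\|_2^2dr,\\
\|\Delta(Y_s,Z_s)\|_2^2&\le C\sup_r\|\Delta\Xi^X_r\|_2^2+C\int_s^T\|\Delta(\Xi^Y_r,\Xi^Z_r)\|_2^2dr .
\end{split}
\end{equation}
\end{corollary}

\begin{proof}
We have $(Y_s,Z_s)=(u,\sigma_s^*\partial_xu)(s,X_s)$, with $X$ independent of $B$. So \eqref{ulip} gives the first bound in \eqref{pt1}, as well as $\|\Delta(Y_s,Z_s)\|_p\le C(\|\Delta X_s\|_p+\|\Delta\Xi\|_{\bX_s})$. Together with the usual estimate for the forward equation, this proves \eqref{pt1} and \eqref{volterra}. The bound \eqref{pt2} follows from \eqref{pt1} and Fatou's lemma.
\end{proof}

\begin{proposition}\label{second}
The family $\nabla_i^\eps\partial_j\Pi^{x,\Xi}$ is regular in $(x,\Xi,\eps)$, $\eps\neq0$. Hence $\partial^2_{ij}\Pi^{x,\Xi}$ exists and is regular.
\end{proposition}

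\begin{proof}
This difference quotient solves $\Theta=J(A^{x+\eps e_i,\Xi}\Theta+a)$, where
\[
a=H\big(\nabla^\eps_i\Pi^{x,\Xi},\partial_j\Pi^{x,\Xi}\big),\qquad H=\int_0^1\partial^2_{\pi\pi}c\big((1-r)\Pi^{x,\Xi}+r\Pi^{x+\eps e_i,\Xi},\Xi\big)dr .
\]
The bilinear form $H$ is bounded. Since $g$ is affine in $z$ with a coefficient independent of $\pi$, only the $f$-component of $H$ involves $Z$-components. Therefore
\[
\|H(\Theta,\Theta')\|_{\bD^p}\le C\|\Theta\|_{\bS^{2p}}\|\Theta'\|_{\bS^{2p}} .
\]
This bounds $a$, and also the two terms of $\Delta a$ in which the increment falls on an argument of $H$.

For the third term we use $|\Delta H_s|\le Cw_s$, with $w$ from \eqref{ws}. By \eqref{pt1}, \eqref{pt2} and H\"older's inequality, this term has $L^p$-norm at most $C(|\lambda-\lambda'|+\|\Delta\Xi_s\|_2)$ at almost every time $s$. Its $\Phi$-component involves only $X$ and $\Xi^X$ at time $T$, and has $L^p$-norm at most $C|\lambda-\lambda'|$. By Minkowski's inequality its $\bD^p$-norm is at most $C|\lambda-\lambda'|$. So $a$ is regular, and we conclude with Lemma \ref{regular} and \eqref{principle}.
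\end{proof}

\section{Mean-field BDSDEs}

For $\xi\in L^2(\cG_t;\R^d)$ define $\Lambda^\xi(\Xi)=\Pi^{\xi,\Xi}$. The solutions of \eqref{system} with $\xi$ in place of $x$ are exactly the fixed points of $\Lambda^\xi$.

\begin{theorem}\label{fixed}
There is a norm $\tn\cdot$ on $\bX_t$, equivalent to $\|\cdot\|_{\bX_t}$ uniformly in $t$, for which every $\Lambda^\xi$ is Lipschitz with constant $1/2$. The laws $P_{\Pi_s^{t,\xi}}$ of the unique fixed point depend only on $P_\xi$, and
\begin{equation}\label{xilip}
\|\Pi^{t,\xi}-\Pi^{t,\xi'}\|_*\le C\|\xi-\xi'\|_2 .
\end{equation}
\end{theorem}

\begin{proof}
For $\beta,\kappa>0$ put
\[
\tn\Xi^2=\sup_se^{-\beta s}\|\Xi^X_s\|_2^2+\kappa\int_t^Te^{\beta s}\|(\Xi^Y_s,\Xi^Z_s)\|_2^2ds .
\]
Integrating \eqref{volterra} with respect to $P_\xi(dx)$ and using Fubini's theorem, we get
\[
\tn{\Lambda^\xi(\Xi')-\Lambda^\xi(\Xi)}^2\le C\big(\beta^{-1}+\kappa e^{2\beta T}\big)\tn{\Xi'-\Xi}^2 .
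\]
The factor is at most $1/4$ if we choose first $\beta$ large and then $\kappa$ small.

By \eqref{pt1}, $\Lambda^\xi(\Xi)$ is Lipschitz in $\xi$. Hence so is the fixed point, for the norm of $\bX_t$. A second use of \eqref{pt1} gives \eqref{xilip}. Finally, let $\Xi=\Pi^{t,\xi}$ and $P_{\xi'}=P_\xi$. Then $\Pi^{\xi',\Xi}$ has the same law as $\Pi^{\xi,\Xi}=\Xi$. As \eqref{frozen} involves only the laws of $\Xi$, the process $\Pi^{\xi',\Xi}$ is the fixed point of $\Lambda^{\xi'}$.
\end{proof}

For $\mu=P_\xi$ and $\Xi=\Pi^{t,\xi}$ we may thus write $\Pi^{x,\mu}=\Pi^{x,\Xi}$ and $A^{x,\mu}=A^{x,\Xi}$. This is the solution of \eqref{system}, and $V(t,x,\mu)=u^\Xi(t,x)$. Applying \eqref{xilip} to an optimally coupled pair in $L^2(\cF^0)$, we see that the regularity statements of Section 3 and the estimate \eqref{pt1} hold with $\mu$ in place of $\Xi$, for the distance $W_2$.

Put $\mu_s=P_{X^{t,\xi}_s}$. The restriction of $\Xi$ to $[s,T]$ is the fixed point for the initial data $(s,X_s^{t,\xi})$. So $V(s,x,\mu_s)=u^\Xi(s,x)$, and Proposition \ref{repr} gives, for $\Pi^{x,\mu}=(X,Y,Z)$,
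\begin{equation}\label{flow}
(Y_s,Z_s)=\psi_V(s,X_s,\mu_s),\qquad P_{\Pi^{t,\xi}_s}=\nu_V(s,\mu_s).
\end{equation}
Since $W_2(\mu_s,\mu)\le C\sqrt{s-t}$, it also gives
\begin{equation}\label{holder}
\|V(s,x,\mu)-V(t,x,\mu)\|_2\le C\sqrt{s-t} .
\end{equation}

\section{Derivatives with respect to the measure}

Fix $t$, and let $\xi\in L^2(\cF^0)$, $\mu=P_\xi$ and $\Xi=\Pi^{t,\xi}$. We write $\partial_\nu c(\pi,\nu,v)$, $v\in\R^n$, for the Lions derivative of $c$. On $\Omega\times\widehat\Omega$ we define the kernel
\[
k_s^{x,\mu,y}=\partial_\nu c\big(\Pi_s^{x,\mu},P_{\Xi_s},\widehat\Pi_s^{y,\mu}\big).
\]
For a kernel $k$ of this form and $\Theta\in\bX_t$, let $\langle k,\Theta\rangle$ be the datum $\widehat E[k_s\widehat\Theta_s]$. Its $\Phi$-component involves only $\widehat\Theta^X_T$. Let $[k]_p$ be the essential supremum in $s$ of the $L^p(\Omega\times\widehat\Omega)$-norm of $k_s$, plus the corresponding norm of the $\Phi$-component. The Cauchy--Schwarz inequality on $\widehat\Omega$ and Minkowski's inequality give
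\begin{equation}\label{pairing}
\|\langle k,\Theta\rangle\|_{\bD^p}\le C[k]_p\|\Theta\|_{\bX_t}.
\end{equation}
The functions $\partial_\nu c$ and $\partial_v\partial_\nu c$ are bounded and Lipschitz, except for the factor $z$ which multiplies the derivatives of $g^2$. By \eqref{pt1} and \eqref{xilip}, the kernel $k^{x,\mu,y}$ is therefore bounded and Lipschitz in $(x,\mu,y)$ for every $[\cdot]_p$. We put $K^x\Theta=\langle k^{x,\mu,\widehat\xi},\Theta\rangle$.

\begin{lemma}\label{taylor}
Let $\Theta\in\bX_t$ with $\|\Theta\|_*<\infty$, and put $\Delta^x=\Pi^{x,\Xi+\Theta}-\Pi^{x,\Xi}$. Then
\[
\Delta^x=J\big(A^{x,\mu}\Delta^x+K^x\Theta+\rho^x\big),\qquad \|\rho^x\|_{\bD^p}\le C\|\Theta\|_*^2 .
\]
\end{lemma}

\begin{proof}
Expand $c$ to first order along the segment $r\mapsto(\Pi^{x,\Xi}+r\Delta^x,\Xi+r\Theta)$. Since the first derivatives are Lipschitz, again up to the factor $z$, the remainder satisfies
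\[
|\rho^x_s|\le C(1+|Z_s|)\big(|\Delta^x_s|^2+\|\Theta_s\|_2^2\big).
\]
For the $\Phi$-component only the first components at time $T$ enter. Now apply \eqref{pt1}.
\end{proof}

In the next lemma, a \emph{family} is a map $x\mapsto a^x$ or $x\mapsto\Theta^x$, with values independent of $\cG_t$, which is bounded and continuous in every $\bD^p$ or $\bS^p$, respectively.

\begin{lemma}\label{nonlocal}
For each family $a$ there is a unique family $\Theta=\mathcal N^\mu a$ such that
\begin{equation}\label{nl}
\Theta^x=J\Big(A^{x,\mu}\Theta^x+\int\langle k^{x,\mu,y},\Theta^y\rangle\mu(dy)+a^x\Big),\qquad x\in\R^d .
\end{equation}
The map $\mathcal N^\mu$ is linear, and $\sup_x\|\Theta^x\|_{\bS^p}\le C\sup_x\|a^x\|_{\bD^p}$. If $a$ is regular in $(x,\mu,\lambda)$, where $\lambda$ is a further parameter, then so is $\mathcal N^\mu a$.
\end{lemma}

\begin{proof}
Let $R^x$ be the solution operator of Lemma \ref{linear} for $A^{x,\mu}$ and initial value $0$. By \eqref{pairing}, $\mathcal T^x=R^xK^x$ is bounded from $\bX_t$ to $\bS^p$, uniformly in $x$. Substituting $\xi$ for $x$ gives a bounded operator $\mathcal T^\xi$ on $\bX_t$. If $\|\Theta\|_*<\infty$, Lemma \ref{taylor} applied to $\eps\Theta$ shows that
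\[
\mathcal T^\xi\Theta=\lim_{\eps\to0}\eps^{-1}\big(\Lambda^\xi(\Xi+\eps\Theta)-\Lambda^\xi(\Xi)\big)\quad\text{in }\bX_t .
\]
Such $\Theta$ are dense. By Theorem \ref{fixed}, $\mathcal T^\xi$ thus has norm at most $1/2$ for $\tn\cdot$.

Equation \eqref{nl} reads $\Theta^x=R^xa^x+\mathcal T^x\Theta^\xi$. Substituting $\xi$ for $x$, we see that its unique solution is
\[
\Theta^x=R^xa^x+\mathcal T^x(I-\mathcal T^\xi)^{-1}(Ra)^\xi .
\]
This proves the bound. Continuity in $x$ follows as in Lemma \ref{regular}.

Now let $a$ be regular. Then $\Theta$ is regular in $x$, uniformly in $(\mu,\lambda)$, by Lemma \ref{regular} and \eqref{pairing}. Let primes refer to $(\mu',\lambda')$, and let $\chi$ be an optimal coupling of $\mu$ and $\mu'$. Then $\Theta'-\Theta=\mathcal N^\mu\tilde a$, where
\[
\tilde a^x=a'^x-a^x+(A^{x,\mu'}-A^{x,\mu})\Theta'^x+\int\big(\langle k^{x,\mu',y'},\Theta'^{y'}\rangle-\langle k^{x,\mu,y},\Theta'^y\rangle\big)\chi(dy,dy').
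\]
By \eqref{pairing} and the Lipschitz property of $y\mapsto\Theta'^y$, the integrand has norm at most $C(|y-y'|+W_2(\mu,\mu'))$. So $\|\tilde a^x\|_{\bD^p}\le C(W_2(\mu,\mu')+|\lambda-\lambda'|)$.
\end{proof}

\begin{theorem}\label{smooth}
The fields $V$, $\partial_xV$, $\partial^2_{xx}V$, $\partial_\mu V$ and $\partial_y\partial_\mu V$ exist and are $\cF^B_{t,T}$-measurable. In every $L^p$ they are bounded and Lipschitz in $(x,\mu,y)$, uniformly in $t$. They are jointly continuous in $L^2$.
\end{theorem}

\begin{proof}
The bounds for $V$, $\partial_xV$ and $\partial_{xx}^2V$ follow from Propositions \ref{first} and \ref{second}. For the measure derivative we put
\[
S_j^{x,\mu,y}=\langle k^{x,\mu,y},\partial_j\Pi^{y,\mu}\rangle,\qquad D_j^{\cdot,\mu,y}=\mathcal N^\mu S_j^{\cdot,\mu,y},\qquad 1\le j\le d .
\]

\noindent\textbf{Step 1: regularity of $D$.} By \eqref{pairing}, $S_j$ is regular in $(x,\mu,y)$. Its difference quotient in $y$ is
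\[
\nabla_i^\eps S_j=\big\langle k^{x,\mu,y+\eps e_i},\nabla_i^\eps\partial_j\Pi^{y,\mu}\big\rangle+\widehat E\big[H\big(\nabla_i^\eps\widehat\Pi^{y,\mu},\partial_j\widehat\Pi^{y,\mu}\big)\big],
\]
where
\[
H_s=\int_0^1\partial_v\partial_\nu c\big(\Pi_s^{x,\mu},P_{\Xi_s},(1-r)\widehat\Pi_s^{y,\mu}+r\widehat\Pi_s^{y+\eps e_i,\mu}\big)dr .
\]
The first term is regular in $(x,\mu,y,\eps)$ by \eqref{pairing} and Proposition \ref{second}. Like $k$, the form $H$ is bounded and Lipschitz for every $[\cdot]_p$. An increment of the second term splits into three terms. In each of them, at least one of the two arguments of $H$ carries no increment. We absorb that argument into the kernel by \eqref{pt2} and H\"older's inequality, and apply \eqref{pairing} to the other one. The second term itself is bounded in the same way. So $\nabla_i^\eps S_j$ is regular.

As $\mathcal N^\mu$ is linear and does not depend on $y$, we have $\nabla_i^\eps D_j=\mathcal N^\mu\nabla_i^\eps S_j$. By Lemma \ref{nonlocal} and \eqref{principle}, $D$ and $\partial_yD$ are regular in $(x,\mu,y)$.

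\noindent\textbf{Step 2: $D$ is the measure derivative.} Let $\chi$ be any coupling of $\mu$ and $\mu'$, realised by $\xi,\xi'\in L^2(\cF^0)$. Put $\ell=\|\xi'-\xi\|_2$ and $\Delta^x=\Pi^{x,\mu'}-\Pi^{x,\mu}$. We apply Lemma \ref{taylor} to
\[
\Theta=\Pi^{t,\xi'}-\Pi^{t,\xi}=\Delta^\xi+\big(\Pi^{\xi',\mu'}-\Pi^{\xi,\mu'}\big),
\]
for which $\|\Theta\|_*\le C\ell$. It gives $\Delta=\mathcal N^\mu a$ with
\[
a^x=\int\big\langle k^{x,\mu,y},\Pi^{y',\mu'}-\Pi^{y,\mu'}\big\rangle\chi(dy,dy')+\rho^x .
\]
Since $\partial_x\Pi$ is regular,
\[
\big\|\Pi^{y',\mu'}-\Pi^{y,\mu'}-\partial_x\Pi^{y,\mu}(y'-y)\big\|_{\bS^2}\le C|y'-y|\big(|y'-y|+\ell\big).
\]
Hence $a^x=\int S^{x,\mu,y}\cdot(y'-y)\chi(dy,dy')+O(\ell^2)$ in $\bD^p$, uniformly in $x$. We apply the bounded linear map $\mathcal N^\mu$ and take the $Y$-component at time $t$. Writing $\partial_\mu V(t,x,\mu,y)$ for that component of $D^{x,\mu,y}$, we find
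\begin{equation}\label{lions}
\Big\|V(t,x,\mu')-V(t,x,\mu)-\int\partial_\mu V(t,x,\mu,y)\cdot(y'-y)\chi(dy,dy')\Big\|_p\le C\int|y'-y|^2\chi(dy,dy').
\end{equation}
So $\partial_\mu V$ is the Lions derivative. Step 1 gives its bounds and those of $\partial_y\partial_\mu V$.

\noindent\textbf{Step 3: continuity in time.} By \eqref{holder}, $V$ is continuous in $t$. Put $\mu^{\eps,y}=(1-\eps)\mu+\eps\delta_y$. We apply \eqref{lions} to the coupling which moves only the added atom from $y$ to $y+\eps e_i$. This gives, uniformly in $t$,
\[
\frac{V(t,x,\mu^{\eps,y+\eps e_i})-V(t,x,\mu^{\eps,y})}{\eps^2}=\partial_\mu V(t,x,\mu,y)\cdot e_i+O\big(\eps+W_2(\mu^{\eps,y},\mu)\big).
\]
Thus $\partial_\mu V$ is a uniform limit of continuous functions of $t$. The derivatives $\partial_xV$, $\partial_{xx}^2V$ and $\partial_y\partial_\mu V$ are uniform limits of difference quotients, so they are continuous in $t$ as well. Joint continuity follows from the uniform Lipschitz bounds. These limits also show that all the derivatives are $\cF^B_{t,T}$-measurable.
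\end{proof}

\section{Related backward SPDEs of mean-field type}

We work in the class of \cite[Definition 9.1]{BLX2021}.

\begin{definition}\label{class}
A real random field $U(t,x,\mu)$ belongs to $\mathfrak C^{0,2,2}$ if:
\begin{itemize}
\item[\emph{(i)}] $U(t,x,\mu)$ is $\cF^B_{t,T}$-measurable;
\item[\emph{(ii)}] $\partial_xU$, $\partial_{xx}^2U$, $\partial_\mu U$ and $\partial_y\partial_\mu U$ exist in $L^2$ and are jointly $L^2$-continuous;
\item[\emph{(iii)}] $E[\eta U]\in C_b^{0,2,2}$ for every bounded $\eta=E[\eta]+\int_0^T\theta^\eta_s\cdot\dB_s$ which is $\cF^B_{0,T}$-measurable and has a bounded integrand $\theta^\eta$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Under Assumption (H2.1), the value function $V$ belongs to $\mathfrak C^{0,2,2}$ and satisfies \eqref{SPDE} almost surely for every $(t,x,\mu)$. It is the unique solution in $\mathfrak C^{0,2,2}$. In fact, if $U\in\mathfrak C^{0,2,2}$ satisfies \eqref{SPDE} for all $t,x$ and all compactly supported $\mu$, then $U(t,x,\mu)=V(t,x,\mu)$ almost surely for every $(t,x,\mu)$.
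\end{theorem}

Both parts of the proof use the test variables
\[
\eta=\eta_0,\qquad \eta_s=\exp\Big(\ii\int_s^T\theta_r\cdot dB_r+\frac12\int_s^T|\theta_r|^2dr\Big)=1+\ii\int_s^T\eta_r\theta_r\cdot\dB_r ,
\]
where $\theta$ runs through a countable dense subset of $C([0,T];\R^l)$. These variables are total in $L^2(\cF^B_{0,T};\mathbb C)$, and their real and imaginary parts are allowed in Definition \ref{class}(iii). Put $E^B=E[\,\cdot\,|\,\cG_T]$. For adapted square integrable $H$, the It\^o isometry and the stochastic Fubini theorem give
\begin{equation}\label{test}
\begin{split}
E^B\Big[\eta\int_s^{s'}H_r\cdot\dB_r\Big]&=\ii\int_s^{s'}\theta_r\cdot E^B[\eta H_r]dr,\\
E^B\Big[\eta\int_s^{s'}H_r\cdot dW_r\Big]&=\int_s^{s'}E^B[\eta H_r]\cdot dW_r .
\end{split}
\end{equation}
Let $U\in\mathfrak C^{0,2,2}$, and put $\Gamma=E[\eta U]$ and $q=E[\eta(F_U+\ii\theta\cdot G_U)]$. The derivatives of $\Gamma$ are obtained by testing those of $U$. Suppose that, at a given $(x,\mu)$, the integrands in \eqref{SPDE} are bounded in $L^2$. Then \eqref{SPDE} at $(x,\mu)$ is equivalent to the validity, for all $\theta$, of
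\begin{equation}\label{tested}
\Gamma(t,x,\mu)=\Phi(x,\mu)+\int_t^T(\cL\Gamma+q)(s,x,\mu)ds,\qquad t\in[0,T].
\end{equation}

\begin{proof}[Proof of existence]
Theorem \ref{smooth} shows that $V\in\mathfrak C^{0,2,2}$. It also shows that $\nu_V$ is $W_2$-continuous, and that $\cL V$, $F_V$ and $G_V$ are bounded and continuous in $L^2$. So $\cL\Gamma$ and $q$ are bounded and continuous for $U=V$.

Multiply the backward equation of \eqref{system} on $[t,t+\delta]$ by $\eta$ and take expectations. By \eqref{flow}, \eqref{test} and the independence of $X$ and $B$,
\[
\Gamma(t,x,\mu)=E\Big[\Gamma(t+\delta,X_{t+\delta},\mu_{t+\delta})+\int_t^{t+\delta}q(r,X_r,\mu_r)dr\Big].
\]
Applying (B) to $\Gamma(t+\delta,\cdot,\cdot)$, we obtain
\[
\Gamma(t,x,\mu)-\Gamma(t+\delta,x,\mu)=E\int_t^{t+\delta}\big(\cL\Gamma(t+\delta,X_r,\mu_r)+q(r,X_r,\mu_r)\big)dr .
\]
So the continuous function $\Gamma(\cdot,x,\mu)$ has the continuous right derivative $-(\cL\Gamma+q)$. Together with $\Gamma(T,\cdot,\cdot)=\Phi$, this proves \eqref{tested}, and hence \eqref{SPDE}.
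\end{proof}

For uniqueness, note that Definition \ref{class} contains no uniform $L^2$-bound on $U$. We therefore do not know in advance that $\nu_U$ is continuous. The convex combinations in Step 1 below serve only to overcome this.

\begin{proof}[Proof of uniqueness]
Let $U$ be as in the theorem. By (ii), $\psi_U(r,\cdot,\cdot)$ is $L^2$-continuous for each $r$. By (iii) and the totality of the variables $\eta$, the map $U$ is Borel with values in $L^2$. For compactly supported $\mu$ the integrands in \eqref{SPDE} are bounded in $L^2$, so \eqref{tested} holds.

Fix $t$, $x$ and an arbitrary $\mu=P_\xi$ with $\xi\in L^2(\cF^0)$. Let $X$ and $\mu_r$ be given by the forward equation, and put
\[
\gamma_r=g^2(\mu_r),\qquad \bar\Pi_r=(X_r,\bar Y_r,\bar Z_r)=\big(X_r,\psi_U(r,X_r,\mu_r)\big).
\]
Then
\[
(y_r,z_r):=E^B[\eta(\bar Y_r,\bar Z_r)]=(\Gamma,\sigma^*\partial_x\Gamma)(r,X_r,\mu_r).
\]

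\noindent\textbf{Step 1: an equation for $(y,z)$.} Divide $[t,T]$ into $2^m$ equal intervals with endpoints $s_j$. On $[s_j,s_{j+1})$ let $X^m_r=X_{s_j}$, and let $\mu^m_r$ be a fixed compactly supported law within distance $4^{-m}$ of $\mu_{s_j}$. We use \eqref{tested} for the change of the time variable, and (B) for the change of the other variables. Since $\Gamma$ is Lipschitz in $\mu$,
\begin{align*}
y_{s_j}-y_{s_{j+1}}={}&\int_{s_j}^{s_{j+1}}\big((\cL\Gamma+q)(r,X^m_r,\mu^m_r)-\cL\Gamma(s_{j+1},X_r,\mu_r)\big)dr\\
&-\int_{s_j}^{s_{j+1}}(\sigma^*\partial_x\Gamma)(s_{j+1},X_r,\mu_r)\cdot dW_r+O(4^{-m}).
\end{align*}
Put $(f_m,g_m)(r,\pi)=(f,g^1)(\pi,\nu_U(r,\mu^m_r))$. These deterministic functions are uniformly bounded and uniformly Lipschitz in $\pi$, and they do not depend on $x$ or $\theta$. By the continuity of $\psi_U(r,\cdot,\cdot)$,
\[
q(r,X^m_r,\mu^m_r)=E^B\big[\eta(f_m+\ii\theta_r\cdot g_m)(r,\bar\Pi_r)\big]+\ii\theta_r\cdot\gamma_rz_r+o(1),
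\]
where the error is bounded and tends to $0$ pointwise.

By weak compactness in $L^2(e^{-|\pi|^2}dr\,d\pi)$ and Mazur's lemma, suitable convex combinations of the $(f_{m'},g_{m'})$, $m'\ge m$, converge almost everywhere as $m\to\infty$. By the Lipschitz bound, for almost every $r$ they converge at every $\pi$. The limit $(\bar f,\bar g)$ has the same bounds, and $\bar g$ does not depend on the $z$-variable.

We now sum over $j$, form these convex combinations and let $m\to\infty$. The terms with $\cL\Gamma$ cancel by bounded convergence. We obtain
\begin{equation}\label{bsde}
y_s=\Phi(X_T,\mu_T)+\int_s^T\Big(E^B\big[\eta(\bar f+\ii\theta_r\cdot\bar g)(r,\bar\Pi_r)\big]+\ii\theta_r\cdot\gamma_rz_r\Big)dr-\int_s^Tz_r\cdot dW_r ,
\end{equation}
first at the partition points and then, by continuity, for all $s$.

\noindent\textbf{Step 2: $\bar\Pi$ solves a BDSDE.} Let $(Y,Z)$ solve the linear equation with bounded data
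\begin{equation}\label{aux}
Y_s=\Phi(X_T,\mu_T)+\int_s^T\bar f(r,\bar\Pi_r)dr+\int_s^T\big(\bar g(r,\bar\Pi_r)+\gamma_rZ_r\big)\cdot\dB_r-\int_s^TZ_r\cdot dW_r .
\end{equation}
By \eqref{test}, $E^B[\eta(Y,Z)]$ also solves \eqref{bsde}. That equation is a linear BSDE with bounded coefficients, so it has only one square integrable solution. As the variables $\eta$ are total, $\bar Y_s=Y_s$ almost surely for each $s$, and $\bar Z=Z$ almost everywhere. Thus \eqref{aux} is a BDSDE for $(\bar Y,\bar Z)$ with the Lipschitz coefficients $\bar f$ and $\bar g+\gamma z$, and $U(t,x,\mu)=Y_t$.

\noindent\textbf{Step 3: identification.} The data in \eqref{aux} are bounded. Moreover, the difference of the triples $\bar\Pi$ for two starting points solves a homogeneous linear equation with an admissible map, since $\bar f$ and $\bar g$ are Lipschitz and the same for both points. Lemma \ref{linear} gives
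\[
\|U(t,x,\mu)\|_2\le C,\qquad \|U(t,x,\mu)-U(t,x',\mu)\|_2\le C|x-x'| .
\]
As $t$, $x$ and $\mu$ were arbitrary, $\psi_U$ is bounded in $L^2$. By bounded convergence, $\nu_U(r,\cdot)$ is then $W_2$-continuous. Consequently
\[
(\bar f,\bar g)(r,\pi)=(f,g^1)\big(\pi,\nu_U(r,\mu_r)\big).
\]
The process $\Xi_r=(X_r^{t,\xi},\psi_U(r,X_r^{t,\xi},\mu_r))$ belongs to $\bX_t$ and has the laws $\nu_U(r,\mu_r)$. So Step 2 says that $\bar\Pi=\Pi^{x,\Xi}$ for every $x$. Substituting $\xi$ for $x$ gives $\Xi=\Lambda^\xi(\Xi)$. By Theorem \ref{fixed}, $\Xi=\Pi^{t,\xi}$, and hence $U(t,x,\mu)=u^\Xi(t,x)=V(t,x,\mu)$.
\end{proof}

\appendix
\section{Appendix: the proof of Lemma \ref{linear}}

The forward component solves a linear SDE, so $\|\sup_s|X_s|\|_p\le C(|x|+\|a\|_{\bD^p})$. We move the terms containing $X$ into $a$. There remains a scalar linear BDSDE whose integrands satisfy, for a fixed $\alpha'\in(\alpha,1)$,
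\[
|\mathbf f|\le C(|Y|+|Z|)+|a^f|,\qquad |\mathbf g|^2\le\alpha'|Z|^2+C(Y^2+|a^g|^2).
\]
Uniqueness follows from (A). By linearity and truncation it suffices to prove the estimate for bounded $a^\Phi,a^f,a^g$, for which (A) provides a solution. Put
\[
N=|a^\Phi|+\int_t^T|a^f_r|dr+\Big(\int_t^T|a^g_r|^2dr\Big)^{1/2}.
\]

\noindent\textbf{Step 1: the estimate for $Y$.} For $m\ge1$ let $w(y)=(|y|\wedge m)^{p-2}$. Define $\phi$ by $\phi''=w$ and $\phi(0)=\phi'(0)=0$. With $C$ independent of $m$,
\[
C^{-1}y^2w\le\phi\le y^2w,\qquad |\phi'|\le|y|w\le(y^2w)^{1-1/p},\qquad w\le(y^2w)^{1-2/p}.
\]
Put
\[
S=\sup_sY_s^2w(Y_s),\qquad Q=\int_t^Tw(Y_r)(Y_r^2+|Z_r|^2)dr,\qquad R=N^p+NS^{1-1/p}+N^2S^{1-2/p}.
\]
These variables are integrable, since $w$ is bounded. We apply the It\^o formula of (A) to $e^{\beta s}\phi(Y_s)$ and use
\[
|\phi'(Y)\mathbf f|\le\tfrac{1-\alpha'}4w|Z|^2+CwY^2+w|Y||a^f| .
\]
For $\beta$ large, independently of $m$, we get
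\begin{equation}\label{ito}
Y_s^2w(Y_s)+\int_s^Tw(Y_r)(Y_r^2+|Z_r|^2)dr\le CR+M_s .
\end{equation}
Here $M_s$ is the sum of a forward and a backward stochastic integral over $[s,T]$, each with quadratic variation at most $CS(Q+R)$. In particular $E[M_t]=0$, so $E[Q]\le CE[R]$. The Burkholder--Davis--Gundy inequality then gives
\[
E[S]\le CE[R]+CE\big[S^{1/2}(Q+R)^{1/2}\big]\le\tfrac12E[S]+CE[R].
\]
By Young's inequality, $E[S]\le CE[N^p]$. Letting $m\to\infty$, we obtain $\|\sup_s|Y_s|\|_p\le C\|N\|_p$.

\noindent\textbf{Step 2: the estimate for $Z$.} We use \eqref{ito} with exponent $2$, so that now $w=1$, $S=\sup_sY_s^2$ and $Q=\int_t^T(Y_r^2+|Z_r|^2)dr$. The Burkholder--Davis--Gundy inequality gives, for every $q\ge1$,
\[
\|Q\|_q\le C_q\|N^2+S\|_q+C_q\|S^{1/2}Q^{1/2}\|_q .
\]
Since $N$ is bounded, $S$ has all moments by Step 1. So $Q\in L^q$ implies $Q\in L^{3q/2}$, and $Q$ has all moments too. Taking $q=p/2$, we find
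\[
\|Q\|_{p/2}\le C\|N\|_p^2+C\|N\|_p\|Q\|_{p/2}^{1/2},
\]
and therefore $\|Q\|_{p/2}\le C\|N\|_p^2$. \qed

\end{document}
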